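\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[Maximum $h$-scattered subspaces from Drinfeld modules]{Maximum
$h$-scattered subspaces of $V(r,q^n)$ from supersingular Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $1\le h\le n-2$ and $r\ge h+1$, with $(h+1)\mid rn$, and put
$g=\gcd(n,h+1)$ and $\ell=gr/(h+1)$. We prove that $V(r,q^n)$ contains a
maximum $h$-scattered $\F_q$-subspace, for every prime power $q$, as soon as
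\[
 \ell>\frac{(h+1)(n-h-1)}2\Bigl(1-\frac{\gcd(\ell,g)}g\Bigr).
\]
The case $(n,h)=(6,2)$ is the theorem of Bartoli, Ghiandoni, Giannoni, Marino
and Neri. As $n$ grows, the bound is asymptotically at most half of the
probabilistic threshold of Giannoni and Neri. It gives maximum $3$-scattered
subspaces of $V(r,q^8)$ for every $r\ge6$, and leaves $(r,n,h)=(5,8,3)$ as the
only undecided case with $n\le8$. The subspaces come from the motive of a
supersingular Drinfeld module, reduced modulo an irreducible polynomial. For
$n=2h+2$, $h\ge2$ and $r>\binom{h+1}2$ we also give a closed formula, which is
explicit for every $q$ in $V(4,q^6)$. The resulting $[2r,r,h+2]_{q^{2h+2}/q}$
MRD codes are equivalent to their duals.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Write $V(r,q^n)$ for a vector space of dimension $r$ over $\F_{q^n}$, and let
$1\le h\le n-2$ and $r\ge h+1$. An $\F_q$-subspace $U$ of $V(r,q^n)$ is
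$h$-scattered if its $\F_{q^n}$-span is the whole space and
$\dim_{\F_q}(U\cap W)\le h$ for all $\F_{q^n}$-subspaces $W$ of dimension $h$.
The notion is due to Blokhuis and Lavrauw \cite{BL} for $h=1$ and to Csajb\'ok,
Marino, Polverino and Zullo \cite{CMPZ21} in general. Such a subspace satisfies
$\dim_{\F_q}U\le rn/(h+1)$ \cite[Theorem~2.3]{CMPZ21}, and it is maximum when
equality holds. This requires $(h+1)\mid rn$, in which case we call $r$
admissible. Maximum $h$-scattered subspaces correspond to $\F_{q^n}$-linear
maximum rank distance (MRD) codes of length at least $n$ \cite{ZZ,MNT}. Their
existence in all admissible dimensions is the long-length case of the linear
MRD conjecture; see \cite[Conjecture~4.2]{NZ}.

Direct sums give examples whenever $(h+1)\mid r$ \cite[Theorem~2.6]{CMPZ21}.
All admissible dimensions occur for $h=1$ \cite{BL,BBL,BGMP,CMPZ17} and, by
Delsarte duality, for $h=n-3$ \cite[Corollary~3.5]{CMPZ21}. The first pair not
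covered by these results is $(n,h)=(6,2)$. Bartoli, Ghiandoni, Giannoni, Marino
and Neri \cite[Theorem~1.1]{BG} settled it for every $q$ and every $r\ge3$.
Their examples are explicit when $\gcd(r,6)=1$, while for $r=4$ they use a
counting argument, completed by a computation for $q=2$.

For general parameters put
\begin{equation}\label{eq:ell}
 g=\gcd(n,h+1),\qquad \ell=\frac{gr}{h+1},
\end{equation}
so that $r$ is admissible exactly when $\ell$ is an integer. Giannoni and Neri
\cite[Theorem~1.1]{GN} proved existence for every $q$ when
\begin{equation}\label{eq:GN}
 \ell>h(n-h-2).
\end{equation}
They choose a random matrix over $\F_{q^n}\otimes\F_{q^\ell}$, and
\eqref{eq:GN} is precisely the range in which their first-moment bound is at
most one \cite[Section~3]{GN}. Giannoni \cite{Giannoni} gave explicit examples
in all sufficiently large admissible dimensions. For instance,
\cite[Theorem~1.5]{Giannoni} requires $r>h(n+h+1)$, when $n/(h+1)$ is an integer
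coprime to $h+1$.

In this paper we go below the first-moment threshold by an algebraic
construction.

\begin{theorem}\label{thm:main}
Let $1\le h\le n-2$, let $r\ge h+1$ be admissible, and define $g$ and $\ell$ by
\eqref{eq:ell}. If
\begin{equation}\label{eq:main}
 \ell>\frac{(h+1)(n-h-1)}2\Bigl(1-\frac{\gcd(\ell,g)}g\Bigr),
\end{equation}
then $V(r,q^n)$ contains a maximum $h$-scattered $\F_q$-subspace for every
prime power $q$.
\end{theorem}

The right-hand side of \eqref{eq:main} is zero when $(h+1)\mid r$, and it is at
most $3$ when $(n,h)=(6,2)$. Thus Theorem~\ref{thm:main} contains
\cite[Theorem~1.1]{BG}. It also contains \cite[Theorem~1.1]{GN}. Indeed, let
$m=\max\{h+1,n-h-1\}$. Since $g\le n-m$, the right-hand side of \eqref{eq:main}
is at most
\[
 \frac{m(n-m-1)}2=\frac m{2(m-1)}\,h(n-h-2).
\]
The factor $m/(2m-2)$ is at most $1$ and tends to $1/2$ as $n\to\infty$. For
$g=2$, with $h$ and $n-h$ both large, the ratio of the two bounds is about
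$1/4$ or less. In the following table, each entry of the last two rows is the
value from which on the result quoted covers all admissible $r$.
\[
\begin{array}{c|cccccccc}
 (n,h)&(6,2)&(8,3)&(9,2)&(10,3)&(10,4)&(12,5)&(16,7)&(24,11)\\\hline
 \text{by \eqref{eq:GN}}&5&10&11&32&17&26&50&122\\
 \text{by \eqref{eq:main}}&3&6&6&12&10&14&28&66
\end{array}
\]
In degree eight, only one dimension is left.

\begin{corollary}\label{cor:eight}
For every prime power $q$, maximum $3$-scattered subspaces of $V(r,q^8)$ exist
for all $r\ge4$ with $r\ne5$. Hence, for $n\le8$, maximum $h$-scattered
subspaces exist in all admissible dimensions, except possibly for
$(r,n,h)=(5,8,3)$.
\end{corollary}
\begin{proof}
For $(n,h)=(8,3)$ we have $g=4$ and $\ell=r$. The right-hand side of
\eqref{eq:main} is $6$, $4$ or $0$ according as $\gcd(r,4)$ is $1$, $2$ or $4$.
Every other pair with $n\le8$ has $g=1$, $h=1$, $h=n-3$ or $(n,h)=(6,2)$.
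\end{proof}

The dimensions $r=6,7,9$ in Corollary~\ref{cor:eight} are new. When $n=2h+2$,
the family to which both $(6,2)$ and $(8,3)$ belong, subspaces can be written
down directly.

\begin{theorem}\label{thm:explicit}
Let $h\ge2$, $n=2h+2$ and $r>\binom{h+1}2$. Let $\theta$ have degree $n$ over
$\F_q$ and satisfy $\theta+\theta^{q^{h+1}}=1$. Let $x\in\F_{q^r}$ be such that
$x^2-x$ has degree $r$ over $\F_q$, and let $f\in\F_q[X]$ be the minimal
polynomial of $x$. Such elements exist for every $q$. Put
\[
 \lambda=(X-\theta)(X-\theta^q)\cdots(X-\theta^{q^h}).
\]
Then
\[
 U_\lambda=\{y+\lambda z:\ y,z\in\F_q[X]/(f)\}
\]
is a maximum $h$-scattered subspace of $\F_{q^n}[X]/(f)=V(r,q^n)$.
\end{theorem}

With $h=2$, this one formula covers every $r\ge4$ and every $q$. In particular
it gives an explicit subspace of $V(4,q^6)$, where the proof in \cite{BG} is not
constructive. The proof of Theorem~\ref{thm:explicit} is elementary and does not
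depend on Theorem~\ref{thm:main}.

Both proofs start from a family depending on a variable $X$. Each
$(h+1)$-dimensional $\F_q$-subspace of $\F_{q^n}$ gives a determinant, which is
a polynomial in $X$, and the member of the family at an irreducible polynomial
$f$ is maximum $h$-scattered if $f$ is coprime to all these determinants. A
degree argument of this kind, with a cubic polynomial, is used in
\cite[Lemma~8.1]{BG}. Reduction of MRD codes from a function field also appears
in \cite{PR}, and the auxiliary algebra $\F_{q^n}\otimes\F_{q^\ell}$ is that of
\cite{GN}. The task is to find a family whose determinants are all nonzero and
have small degree.

We obtain it from the motive, in the sense of Anderson \cite{Anderson}, of a
supersingular Drinfeld module \cite{Drinfeld,Gekeler}. At a root of the
characteristic, the leading term of each determinant is a product of Moore
determinants. This shows that the determinant is nonzero and gives its exact
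order of vanishing there. The remaining factor has coefficients in a small field
and has the degree that leads to \eqref{eq:main}. Drinfeld modules have been
applied to rank-metric codes in \cite{BDM,MP,GMP}. The closest of these papers
is \cite{GMP}, where morphisms between supersingular modules are restricted to
torsion submodules to obtain additive codes that are asymptotically MRD.

Section~\ref{sec:preliminaries} recalls the criterion used for both
constructions. Sections~\ref{sec:module}--\ref{sec:construction} prove
Theorem~\ref{thm:main}, and Section~\ref{sec:explicit} proves
Theorem~\ref{thm:explicit}. The codes are described in Section~\ref{sec:codes},
and Section~\ref{sec:open} collects open problems.

\section{Linear relations and Moore matrices}\label{sec:preliminaries}

From now on $L=\F_{q^n}$ and $t=h+1$. A tuple $\xi=(\xi_1,\dots,\xi_t)\in L^t$
is called independent if its entries are linearly independent over $\F_q$. We
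write
\[
 \xi^{[i]}=(\xi_1^{q^i},\dots,\xi_t^{q^i}),
\]
a vector depending only on $i$ modulo $n$. By Moore's determinant criterion
\cite[Lemma~3.51]{LN},
\begin{equation}\label{eq:moore}
 \xi^{[i]},\xi^{[i+1]},\dots,\xi^{[i+t-1]}\text{ form a basis of }L^t
\end{equation}
for every independent $\xi$ and every $i$.

The next criterion is known; see \cite[Lemma~2.1]{Giannoni}. We prove it in the
form needed here.

\begin{lemma}\label{lem:criterion}
Let $U$ be an $\F_q$-space of dimension $rn/t$, and let $\iota:U\to V(r,q^n)$ be
$\F_q$-linear. Suppose that for every independent $\xi$ the map
\[
 \mu_\xi:U^t\longrightarrow V(r,q^n),\qquad
 (x_1,\dots,x_t)\longmapsto\sum_{\alpha=1}^t\xi_\alpha\iota(x_\alpha)
\]
is injective. Then $\iota(U)$ is maximum $h$-scattered.
\end{lemma}
\begin{proof}
The hypothesis makes $\iota$ injective. By counting dimensions $\mu_\xi$ is
onto, so $\iota(U)$ spans $V(r,q^n)$. Let $y_1,\dots,y_t\in U$ be
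$\F_q$-independent, and suppose that $\sum_\beta\gamma_\beta\iota(y_\beta)=0$
with $\gamma_\beta\in L$. There are an independent $\xi$ and elements
$c_{\alpha\beta}\in\F_q$ with $\gamma_\beta=\sum_\alpha c_{\alpha\beta}\xi_\alpha$.
Injectivity of $\mu_\xi$ gives $\sum_\beta c_{\alpha\beta}y_\beta=0$ for all
$\alpha$, so all $\gamma_\beta$ vanish. Hence no $L$-subspace of dimension $h$
contains $h+1$ vectors of $\iota(U)$ that are independent over $\F_q$.
\end{proof}

\section{The supersingular module}\label{sec:module}

In Sections~\ref{sec:module}--\ref{sec:construction} we put
\[
 u=\gcd(\ell,g),\qquad Q=q^u,\qquad k=g/u,\qquad a=n/g,\qquad b=t/g.
\]
Thus
\[
 n=uak,\qquad t=ubk,\qquad r=b\ell,\qquad 1\le b<a,\qquad nb=at,
\]
and $L$ has degree $ak$ over $\F_Q$. Condition \eqref{eq:main} reads
\begin{equation}\label{eq:reduced}
 \frac\ell u>\frac{t(a-b)(k-1)}2.
\end{equation}
Fix a monic irreducible polynomial $\pi\in\F_Q[X]$ of degree $k$ and a root
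$\theta\in L$ of $\pi$, and put $\theta_e=\theta^{Q^e}$. For a commutative
$\F_Q$-algebra $S$, let $S\{\tau\}$ be the ring of polynomials $\sum y_i\tau^i$
with $y_i\in S$, subject to the rule $\tau y=y^Q\tau$.

An element $\phi$ satisfying condition~(1) below defines a supersingular
Drinfeld module of rank $a$ and characteristic $\pi$. The existence of such
modules is classical; see \cite{Gekeler}. We need one that also satisfies~(2),
so we give a complete proof.

\begin{proposition}\label{prop:phi}
There is $\phi\in L\{\tau\}$, of degree $a$ and with constant term $\theta$, such
that
\begin{enumerate}
\item $\pi(\phi)=\tau^{ak}$;
\item the $bk$ elements $\tau^j\phi^s$, $0\le j<b$, $0\le s<k$, form a basis of
the left $L$-space $L\{\tau\}/L\{\tau\}\tau^{bk}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Omega$ be an algebraic closure of $L$. Grade $S=\Omega[Y_1,\dots,Y_a]$ by
$\deg Y_i=Q^i-1$, and put
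\[
 \Phi=\theta+Y_1\tau+\dots+Y_a\tau^a\in S\{\tau\},\qquad
 \pi(\Phi)=\sum_{i=0}^{ak}H_i\tau^i.
\]
The coefficient of $\tau^i$ in $\tau^j\Phi^s$ is zero or homogeneous of degree
$Q^i-Q^j$. In particular $H_i$ is zero or homogeneous of degree $Q^i-1$, and
$H_0=\pi(\theta)=0$. Comparing the coefficients of $\tau^i$ in
$\Phi\,\pi(\Phi)=\pi(\Phi)\,\Phi$ gives
\[
 (\theta^{Q^i}-\theta)H_i\in(H_0,\dots,H_{i-1}).
\]
The constant $\theta^{Q^i}-\theta$ is nonzero unless $k\mid i$. Therefore, for
$1\le m\le a$,
\[
 I_m:=(H_i:i<mk)=(H_k,H_{2k},\dots,H_{(m-1)k}).
\]

If $y\in\Omega^a$ is nonzero and $y_m$ is its last nonzero coordinate, then
$\Phi(y)$ has degree $m$ and $\pi(\Phi(y))$ has degree $mk$. Hence
\begin{equation}\label{eq:top}
 H_{mk}(y)\ne0.
\end{equation}
So the origin is the only common zero of $H_k,H_{2k},\dots,H_{ak}$. These $a$
polynomials form a homogeneous system of parameters of $S$, and thus a regular
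sequence. In particular, $H=H_{ak}$ is not a zero divisor in $S/I_a$.

Let $J=I_a+(H-1)$. Over $S/J$ we have $\pi(\Phi)=\tau^{ak}$. This element
commutes with $\Phi$, so $Y_i^{q^n}=Y_i$ in $S/J$ for all $i$. Thus $S/J$ is a
quotient of a finite product of copies of $\Omega$. It follows that $J$ is a
radical ideal and that its zeros lie in $L^a$. For every zero $y$ of $J$, the
element $\phi=\Phi(y)$ has degree $a$ and satisfies~(1).

Let $D\in S$ be the determinant of the matrix of the coefficients of
$1,\tau,\dots,\tau^{bk-1}$ in the elements $\tau^j\Phi^s$, $0\le j<b$,
$0\le s<k$. It remains to find a zero of $J$ at which $D$ does not vanish. The
polynomial $D$ is zero or homogeneous of degree
\begin{equation}\label{eq:degD}
 \sum_{i=0}^{bk-1}Q^i-k\sum_{j=0}^{b-1}Q^j<Q^{bk}-1.
\end{equation}
Suppose that $D$ vanishes at all zeros of $J$. Then $D\in J$, so $D=(H-1)E$ in
the graded ring $S/I_a$ for some $E$. If $E$ were nonzero, its lowest and highest
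homogeneous components would give two nonzero components of $(H-1)E$ in
different degrees, because $H$ has positive degree and is not a zero divisor.
Hence $D\in I_a$. By \eqref{eq:degD}, the generators $H_i$ with $i\ge bk$ have
larger degree than $D$, so $D\in I_b$.

The $a-1$ homogeneous polynomials $H_k,\dots,H_{(b-1)k},Y_{b+1},\dots,Y_a$ have a
common zero $y\ne0$. By \eqref{eq:top}, the last nonzero coordinate of $y$ is
$y_b$. The elements $\tau^j\Phi(y)^s$ then have the degrees $j+bs$, which run
once through $0,\dots,bk-1$. Hence $D(y)\ne0$, contradicting $D\in I_b$.
\end{proof}

Fix $\phi$ as in Proposition~\ref{prop:phi}. Let $M$ be $L\{\tau\}$, regarded as
an $L[X]$-module in which $L$ acts by left multiplication and $X$ acts by right
multiplication by $\phi$. This is the motive of $\phi$. Let $\sigma$ be the
automorphism of $L[X]$ which raises the coefficients to the $Q$-th power. For
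$i\ge0$ put
\[
 M_i=\sum_{j\ge i}L\tau^j,\qquad C_i=\sum_{j=0}^{b-1}L[X]\cdot\tau^{i+j}.
\]
Both are submodules of $M$.

\begin{lemma}\label{lem:motive}
The module $M$ has the following properties.
\begin{enumerate}
\item It is free with basis $1,\tau,\dots,\tau^{a-1}$. If
$\tau^i=\sum_{j<a}p_j\cdot\tau^j$ with $p_j\in L[X]$, then $a\deg p_j\le i-j$
for all $j$.
\item Left multiplication by $\tau$ is $\sigma$-semilinear, and
$\tau^{ak}m=\pi\cdot m$ for all $m\in M$.
\item $M_i/M_{i+1}\cong L[X]/(X-\theta_i)$ and $M_{i+ak}=\pi\cdot M_i$.
\item $C_i+M_{i+bk}=M_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $X^s\cdot\tau^j=\tau^j\phi^s$ has degree $j+as$ in $\tau$. For
$0\le j<a$ and $s\ge0$ these degrees run once through the nonnegative integers,
which gives~(1). Semilinearity follows from $\tau cm\phi=c^Q\tau m\phi$ for
$c\in L$. Since $\tau^{ak}$ is central in $L\{\tau\}$, we have
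$\pi\cdot m=m\tau^{ak}=\tau^{ak}m$. This proves~(2) and the second part of~(3).
The first part of~(3) holds because $\tau^i\phi\in\theta_i\tau^i+M_{i+1}$.
Finally, Proposition~\ref{prop:phi}(2) gives $C_0+M_{bk}=M$, and left
multiplication by $\tau^i$ gives~(4).
\end{proof}

\section{Degree and vanishing of the determinant}\label{sec:determinant}

Fix an independent tuple $\xi$. For an integer $i\ge0$ write
$i'=\lfloor i/u\rfloor$. Identify $M^t$ with $L^t\otimes_LM$, and put
\begin{equation}\label{eq:vectors}
 v_{i,j}=\xi^{[i]}\otimes\tau^{i'+j}
 =\bigl(\xi_1^{q^i}\tau^{i'+j},\dots,\xi_t^{q^i}\tau^{i'+j}\bigr)\in M^t.
\end{equation}
There are $nb=at$ such vectors with $0\le i<n$ and $0\le j<b$, and $M^t$ is free
of rank $at$. Let $\Delta_\xi\in L[X]$ be their determinant with respect to the
basis of $M^t$ given by Lemma~\ref{lem:motive}(1). In this section,
$\sum_{i,j}$ denotes the sum over $0\le i<n$ and $0\le j<b$.

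By Lemma~\ref{lem:motive}(1), the coordinate of $v_{i,j}$ at a basis vector
$\tau^m$ has degree at most $(i'+j-m)/a$. Each $m\in\{0,\dots,a-1\}$ occurs in
$t$ rows. Expanding the determinant, we obtain
\begin{equation}\label{eq:degree}
 a\deg\Delta_\xi\le\sum_{i,j}(i'+j)-t\binom a2.
\end{equation}

For $0\le e<k$ and $i\ge0$, let
\[
 \nu_e(i)=\#\{m:0\le m<i,\ m\equiv e\!\!\pmod k\}
 =\Bigl\lceil\frac{i-e}k\Bigr\rceil.
\]

\begin{lemma}\label{lem:order}
The polynomial $\Delta_\xi$ is nonzero, and for $0\le e<k$,
\[
 a\ord_{\theta_e}\Delta_\xi=\sum_{i,j}\bigl(\nu_e(i')+j\bigr)-t\binom a2.
\]
\end{lemma}
\begin{proof}
Put $\varpi=X-\theta_e$, and let $O$ be the localisation of $L[X]$ at
$(\varpi)$. By Lemma~\ref{lem:motive}(3), the localisation of $M_i/M_{i+1}$ is
one-dimensional over $L$ if $i\equiv e\pmod k$, and zero otherwise. The
localisation of $M_i$ therefore depends only on $\nu_e(i)$, and we denote it by
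$\Lambda_{\nu_e(i)}$. We obtain a chain of $O$-modules
\[
 \Lambda_0\supset\Lambda_1\supset\cdots,\qquad
 \dim_L\Lambda_\nu/\Lambda_{\nu+1}=1,\qquad
 \Lambda_{\nu+a}=\varpi\Lambda_\nu.
\]

By Lemma~\ref{lem:motive}(4), the elements $\tau^{i'},\dots,\tau^{i'+b-1}$
generate the $O$-module $\Lambda_{\nu_e(i')}/\Lambda_{\nu_e(i')+b}$. This module
has dimension $b$ over $L$, and it is annihilated by $\varpi$ because $b<a$.
Hence these elements give an $L$-basis of it. A matrix in $\GL_b(L)$ transforms
them into elements
\[
 w_{i,j}\in\Lambda_{\nu_e(i')+j}\setminus\Lambda_{\nu_e(i')+j+1}
 \qquad(0\le j<b).
\]
Replacing the $v_{i,j}$ by the vectors $\xi^{[i]}\otimes w_{i,j}$ multiplies
$\Delta_\xi$ by a nonzero constant.

Choose $\epsilon_\nu\in\Lambda_\nu\setminus\Lambda_{\nu+1}$ for $0\le\nu<a$, and
define $\epsilon_{\nu+a}=\varpi\epsilon_\nu$ for all $\nu\ge0$. By Nakayama's
lemma, $\epsilon_\nu,\dots,\epsilon_{\nu+a-1}$ is an $O$-basis of $\Lambda_\nu$.
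Adjoin an element $z$ with $z^a=\varpi$. Then $O[z]$ is a discrete valuation ring
with uniformiser $z$ and residue field $L$. After extending scalars to its
fraction field, put $\eta_\nu=z^{-\nu}\epsilon_\nu$. This vector depends only on
$\nu$ modulo $a$. Every $w\in\Lambda_\nu\setminus\Lambda_{\nu+1}$ satisfies
\begin{equation}\label{eq:leading}
 z^{-\nu}w=\gamma_0\eta_\nu+z\gamma_1\eta_{\nu+1}+\dots
 +z^{a-1}\gamma_{a-1}\eta_{\nu+a-1},\qquad \gamma_m\in O,\quad\gamma_0\in O^*.
\end{equation}

Let $B$ be the matrix of the vectors
$z^{-\nu_e(i')-j}\,\xi^{[i]}\otimes w_{i,j}$ with respect to $t$ copies of the
basis $\eta_0,\dots,\eta_{a-1}$. Taking into account the rescaling of the columns
and of the basis, we have
\begin{equation}\label{eq:rescale}
 \Delta_\xi=\text{(unit of $O$)}\cdot
 z^{\sum_{i,j}(\nu_e(i')+j)-t\binom a2}\det B.
\end{equation}
By \eqref{eq:leading}, $B$ has entries in $O[z]$. Up to the order of rows and
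columns, its reduction modulo $z$ is block diagonal, with one block for each
$\eta_m$. The columns of this block are nonzero multiples of the vectors
$\xi^{[i]}$, one for each $i\in\{0,\dots,n-1\}$ such that
\begin{equation}\label{eq:window}
 \nu_e(i')\equiv m-j\pmod a\qquad\text{for some }0\le j<b.
\end{equation}
As a function of $i\in\mathbb Z$, the expression
$\lceil(\lfloor i/u\rfloor-e)/k\rceil$ is constant on successive intervals of
length $uk=g$ and increases by one from each interval to the next. Modulo $a$ it
has period $n$. Hence \eqref{eq:window} selects $bg=t$ consecutive residues $i$
modulo $n$. Every block is invertible by \eqref{eq:moore}. Thus $\det B$ is a
unit, and the lemma follows from \eqref{eq:rescale}.
\end{proof}

Write
\[
 \Delta_\xi=c_\xi P_\xi\prod_{e=0}^{k-1}(X-\theta_e)^{\ord_{\theta_e}\Delta_\xi},
\]
where $c_\xi\in L^*$ and $P_\xi$ is monic and coprime to $\pi$.

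\begin{proposition}\label{prop:P}
The polynomial $P_\xi$ belongs to $\F_Q[X]$, and
\[
 \deg P_\xi\le\frac{t(a-b)(k-1)}2.
\]
\end{proposition}
\begin{proof}
Since $\sum_e\nu_e(i')=i'$, summing Lemma~\ref{lem:order} over $e$ gives
\[
 a\sum_{e=0}^{k-1}\ord_{\theta_e}\Delta_\xi=\sum_{i,j}(i'+kj)-kt\binom a2.
\]
Subtract this from \eqref{eq:degree}. Using $nb=at$, we get
\[
 a\deg P_\xi\le(k-1)\left(t\binom a2-n\binom b2\right)
 =\frac{at(a-b)(k-1)}2.
\]

For the first assertion, let $\tau$ act on $M^t$ by left multiplication in each
component. By Lemma~\ref{lem:motive}(2), this action is given on coordinate
vectors by $v\mapsto\Theta\,\sigma(v)$, where $\Theta$ is a matrix over $L[X]$
such that $\Theta\,\sigma(\Theta)\cdots\sigma^{ak-1}(\Theta)$ is $\pi$ times the
identity. In particular, $\det\Theta$ divides a power of $\pi$. From
\eqref{eq:vectors} we have
\[
 \tau v_{i,j}=v_{i+u,j},\qquad v_{i+n,j}=\pi\cdot v_{i,j}.
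\]
Therefore $\det\Theta\cdot\sigma(\Delta_\xi)=\pm\pi^{ub}\Delta_\xi$. As $\sigma$
fixes $\pi$, comparing the monic parts coprime to $\pi$ gives
$\sigma(P_\xi)=P_\xi$.
\end{proof}

\section{The construction in general degree}\label{sec:construction}

Choose a monic irreducible polynomial $f\in\F_Q[X]$ of degree $\ell/u$, different
from $\pi$. This is possible: the integers $\ell/u$ and $k$ are coprime, so they
coincide only when both are $1$, and there are at least two monic linear
polynomials. Put
\[
 K=\F_Q[X]/(f),\qquad R=L[X]/(f)=L\otimes_{\F_Q}K,\qquad
 \overline M=M/f\cdot M,
\]
and let $\overline C_i$ be the image of $C_i$ in $\overline M$. By
Lemma~\ref{lem:motive}(1), $\overline M$ and $\overline C_0$ are free $R$-modules
of ranks $a$ and $b$. Hence
\[
 \dim_L\overline M=a\ell/u,\qquad \dim_L\overline C_0=r/u.
\]
Since $\sigma(f)=f$, the automorphism $\sigma$ acts on $R$ and $\tau$ acts on
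$\overline M$.

The algebra $R$ is a product of finite extensions of the finite field $K$, so
the norm from $R^*$ to $K^*$ is onto. We may thus choose $c\in R^*$ with
\[
 c\,\sigma(c)\cdots\sigma^{ak-1}(c)=\pi^{-1}\in K^*.
\]
Define $\rho:\overline M\to\overline M$ by $\rho(m)=c\cdot(\tau m)$. This map is
$\sigma$-semilinear, and $\rho^{ak}=1$ by Lemma~\ref{lem:motive}(2). Since
$\rho^s$ differs from $\tau^s$ by a unit of $R$,
\begin{equation}\label{eq:shift}
 \rho^s(\overline C_0)=\overline C_s\qquad(s\ge0).
\end{equation}
By Hilbert's Theorem 90, $\overline M$ has an $L$-basis fixed by $\rho$. The set
\[
 U=\{x\in\operatorname{Hom}_L(\overline M,L):\
 x(\rho(m))=x(m)^Q\text{ for all }m\in\overline M\}
\]
consists of the functionals with values in $\F_Q$ on this basis. Hence
\[
 \dim_{\F_q}U=u\dim_L\overline M=a\ell=rn/t.
\]
Finally, choose an $L$-basis $m_1,\dots,m_{r/u}$ of $\overline C_0$, and define
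the $\F_q$-linear map
\[
 \iota:U\longrightarrow L^r,\qquad
 \iota(x)=\bigl(x(m_\beta)^{q^{-d}}\bigr)_{1\le\beta\le r/u,\ 0\le d<u}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypothesis of Lemma~\ref{lem:criterion}. Let $\xi$ be independent,
and let $x_1,\dots,x_t\in U$ satisfy $\sum_\alpha\xi_\alpha\iota(x_\alpha)=0$.
Raising the coordinate with index $(\beta,d)$ to the power $q^d$ and using
$L$-linearity, we get
\[
 \sum_{\alpha=1}^t\xi_\alpha^{q^d}x_\alpha(m)=0
 \qquad(m\in\overline C_0,\ 0\le d<u).
\]
Now raise these equations to the power $Q^s$, for $0\le s<ak$, and put $i=d+us$.
By the definition of $U$ and by \eqref{eq:shift},
\[
 \sum_{\alpha=1}^t\xi_\alpha^{q^i}x_\alpha(m)=0
 \qquad(m\in\overline C_{i'},\ 0\le i<n).
\]
Thus the $L$-linear functional
$(y_1,\dots,y_t)\mapsto\sum_\alpha x_\alpha(y_\alpha)$ on $\overline M^{\,t}$
vanishes on the $R$-span of the images of the vectors $v_{i,j}$.

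By \eqref{eq:reduced} and Proposition~\ref{prop:P}, $P_\xi$ is a nonzero
polynomial over $\F_Q$ of degree less than $\deg f$. So $f$ is coprime to
$P_\xi$, and it is also coprime to $\pi$. It follows that $\Delta_\xi$ is a unit
of $R$, and the $v_{i,j}$ give an $R$-basis of $\overline M^{\,t}$. Hence
$x_1=\dots=x_t=0$, and $\iota(U)$ is maximum $h$-scattered.
\end{proof}

\section{The construction in degree
\texorpdfstring{$2h+2$}{2h+2}}\label{sec:explicit}

In this section $n=2t$ and $r>\binom t2\ge3$. The notation is that of
Theorem~\ref{thm:explicit}.

\begin{lemma}\label{lem:elements}
There are elements $\theta$ and $x$ as in Theorem~\ref{thm:explicit}.
\end{lemma}
\begin{proof}
The equation $\theta+\theta^{q^t}=1$ has $q^t$ solutions in $L$, and at most one
of them lies in $\F_{q^t}$. The other maximal subfields of $L$ containing $\F_q$
are the fields $\F_{q^{2t/p}}$, where $p$ is an odd prime dividing $t$. Such a
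field contains $q^{t/p}$ solutions. Hence at most $1+q+\dots+q^{t-1}<q^t$
solutions have degree less than $n$.

The map $x\mapsto x^2-x$ takes at least $q^r/2$ values on $\F_{q^r}$. Fewer than
$2q^{\lfloor r/2\rfloor}\le q^r/2$ elements of $\F_{q^r}$ have degree less than
$r$ over $\F_q$. So one of these values has degree $r$.
\end{proof}

For an independent $\xi$, let $D_\xi\in\F_q[X]$ be the determinant of the
$\F_q[X]$-linear map
\begin{equation}\label{eq:map}
 \F_q[X]^{2t}\longrightarrow L[X],\qquad
 (y_1,\dots,y_t,z_1,\dots,z_t)\longmapsto
 \sum_{\alpha=1}^t\xi_\alpha(y_\alpha+\lambda z_\alpha),
\end{equation}
where an $\F_q$-basis of $L$ is used as a basis of $L[X]$.

\begin{lemma}\label{lem:symmetric}
There is a nonzero $P\in\F_q[X]$, of degree at most $\binom t2$, such that
$D_\xi=P(X^2-X)$.
\end{lemma}
\begin{proof}
For $i\in\mathbb Z/n\mathbb Z$ put $\vartheta_i=\theta^{q^i}$ and
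$\lambda_i=\prod_{j=0}^{t-1}(X-\vartheta_{i+j})$. Let $B$ be the $n\times t$
matrix with rows $\xi^{[0]},\dots,\xi^{[n-1]}$. Multiplying the matrix of
\eqref{eq:map} by the Moore matrix of the chosen basis of $L$, we see that
$D_\xi$ is a nonzero constant multiple of
\[
 \Delta(X)=\det\bigl(B\mid\diag(\lambda_i)B\bigr).
\]
Each $\lambda_i$ is monic of degree $t$. Subtracting $X^tB$ from the right-hand
block shows that $\deg\Delta\le t(t-1)$.

The $\vartheta_i$ are distinct, so $\lambda_i(\vartheta_{t-1})=0$ exactly when
$0\le i<t$. At $X=\vartheta_{t-1}$ the matrix is therefore block triangular, and
both diagonal blocks are invertible by \eqref{eq:moore}. Hence $\Delta\ne0$.

Put $F=\prod_i(X-\vartheta_i)$. Then $\lambda_i\lambda_{i+t}=F$ and
$\prod_i\lambda_i=F^t$. Since $\vartheta_{j+t}=1-\vartheta_j$, we have
\[
 \lambda_i(1-X)=(-1)^t\lambda_{i+t}(X)=(-1)^tF/\lambda_i.
\]
Substitute this in $\Delta(1-X)$. Extract the factor $(-1)^tF$ from each of the
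last $t$ columns and the factor $\lambda_i^{-1}$ from row $i$. This gives
\[
 \Delta(1-X)=(-1)^{t^2}\det\bigl(\diag(\lambda_i)B\mid B\bigr)=\Delta(X).
\]
Write $D_\xi=P(X^2-X)+X\,P_1(X^2-X)$ with $P,P_1\in\F_q[X]$. The symmetry gives
$(2X-1)P_1(X^2-X)=0$, and so $P_1=0$ in every characteristic. Finally,
$2\deg P=\deg\Delta\le t(t-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply Lemma~\ref{lem:criterion} with $U=(\F_q[X]/(f))^2$ and
$\iota(y,z)=y+\lambda z$. The map $\mu_\xi$ is the reduction of \eqref{eq:map}
modulo $f$. Under the identification of $\F_q[X]/(f)$ with $\F_q(x)=\F_{q^r}$,
its determinant is $D_\xi(x)=P(x^2-x)$. This is nonzero, because $P\ne0$ and
$x^2-x$ has degree $r>\deg P$ over $\F_q$. Hence $\mu_\xi$ is injective.
\end{proof}

\section{The associated MRD codes}\label{sec:codes}

An $[N,r,d]_{q^n/q}$ code is an $r$-dimensional $\F_{q^n}$-subspace of
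$\F_{q^n}^N$ with minimum rank distance $d$. For $N\ge n$ it is MRD if
$nr=N(n-d+1)$. If the columns of a matrix form an $\F_q$-basis of a maximum
$h$-scattered subspace of $\F_{q^n}^r$, then its rows generate an MRD code with
parameters $[rn/(h+1),r,n-h]_{q^n/q}$; see \cite{ZZ,MNT} or
\cite[Section~2]{GN}.

\begin{corollary}\label{cor:codes}
Let $2\le d\le n-1$, and let $N\ge n$ satisfy $n\mid N(d-1)$. If
\[
 N>\frac{(d-1)(n-d+1)\bigl(n-\gcd(n,N)\bigr)}{2\gcd(n,d-1)},
\]
then for every prime power $q$ there is an $\F_{q^n}$-linear MRD code of length
$N$ and minimum distance $d$.
\end{corollary}
\begin{proof}
Take $h=n-d$ and $r=N(h+1)/n$. Then $g=\gcd(n,d-1)$, $N=\ell n/g$ and
$\gcd(\ell,g)/g=\gcd(n,N)/n$. So the hypothesis is \eqref{eq:main}.
\end{proof}

For example, there are $[12,6,5]_{q^8/q}$, $[14,7,5]_{q^8/q}$ and
$[18,9,5]_{q^8/q}$ MRD codes for every $q$. In \cite[Proposition~9.1]{BG}, the
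codes in degree six with $\gcd(r,6)=1$ are shown to be equivalent to their
duals. The same argument applies to all the subspaces of
Theorem~\ref{thm:explicit}.

\begin{proposition}\label{prop:dual}
The $[2r,r,h+2]_{q^{2h+2}/q}$ MRD code associated with $U_\lambda$ is mapped onto
its dual by a matrix in $\GL_{2r}(q)$.
\end{proposition}
\begin{proof}
Let $A$ be the matrix of multiplication by $x$ in the basis $1,x,\dots,x^{r-1}$
of $\F_{q^r}$. Let $\Gamma\in\GL_r(q)$ be the Gram matrix of the form
$(y,z)\mapsto\Tr_{q^r/q}(yz)$ in this basis. Then $A^{\mathsf T}\Gamma=\Gamma A$,
and so $\lambda(A)^{\mathsf T}=\Gamma\lambda(A)\Gamma^{-1}$. The code is
generated by $G=(I_r\mid\lambda(A))$, and its dual is generated by
\[
 \bigl(-\lambda(A)^{\mathsf T}\mid I_r\bigr)
 =\Gamma\,G\begin{pmatrix}0&\Gamma^{-1}\\-\Gamma^{-1}&0\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

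Theorem~\ref{thm:main} does not cover the whole admissible range. For each pair
$(n,h)$ it says nothing about the finitely many admissible dimensions that
violate \eqref{eq:main}. The first case that we leave undecided is a maximum
$3$-scattered subspace of $V(5,q^8)$, or equivalently a $[10,5,5]_{q^8/q}$ MRD
code. For $h=2$ the first undecided cases are $V(4,q^9)$ and $V(5,q^9)$.

Condition \eqref{eq:main} is not necessary in general, as the known results for
$h=1$ and large $n$ show. For $n=2h+2$ it becomes
\[
 2r>(h+1)\bigl(h+1-\gcd(r,h+1)\bigr).
\]
Is this inequality also necessary when $q$ is large compared with $h$?

We have not studied equivalence. It would be useful to know how the subspaces of
Section~\ref{sec:construction} depend on $\phi$ and $f$, and whether, for $h=2$,
the subspaces $U_\lambda$ are equivalent to those of \cite{BG}.

\end{document}
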